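\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,slashed,bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\snabla}{\slashed{\nabla}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ii}{{\bm{i}}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Spin lowering and spin-$s$ fields]{Spin lowering and the decay of massless fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the decay and peeling theorem of Andersson, B\"ackdahl and Joudioux for massless spin-$s$ fields on Minkowski space with data in weighted Sobolev spaces. The contractions of such a field with the position vector solve the scalar wave equation, and each null component can be read off from one of them. The theorem then follows from Kirchhoff's formula, without potentials or elliptic theory. The proof needs one derivative less on the data than the original one, and it also covers integer weights.
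\end{abstract}

\maketitle

\section{Introduction}

Decay rates for the Maxwell and spin-2 fields on Minkowski space were derived from weighted energy estimates by Christodoulou and Klainerman \cite{CK}, and for general spin by Shu \cite{Shu}. These results concern the Cauchy problem
\begin{equation}\label{eq:cauchy}
\nabla^{AA'}\phi_{AB\dots F}=0,\qquad \phi_{A\dots F}|_{t=0}=\varphi_{A\dots F},
\end{equation}
for a symmetric spinor field with $2s$ indices. When $s\geq1$, the datum is subject to the constraint
\begin{equation}\label{eq:constraint}
D^{AB}\varphi_{AB\dots F}=0.
\end{equation}
The null components $\phi_0,\dots,\phi_{2s}$ of the solution decay at different rates. The pattern $\phi_\ii=\mathcal O(r^{\ii-2s-1})$ along outgoing light rays is the peeling property of Sachs \cite{Sachs}. Penrose \cite{Penrose} explained it both by conformal compactification and by means of Hertz potentials.

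How many components peel depends on the falloff of the datum. This dependence was described by Andersson, B\"ackdahl and Joudioux \cite[Section 7.3]{ABJ}, for all spins and for data in the weighted Sobolev space $H^j_\delta$ with any non-integer $\delta$. They write the field as a derivative of order $2s$ of a Hertz potential. To construct the potential with the right bounds, they develop an elliptic complex for arbitrary spin and use the Fredholm theory of powers of the Laplacian on weighted spaces. An induction on the spin then transfers the decay of the potential to the field. Later work treats data which are smooth on the conformal compactification \cite{Pham}, or which have an expansion in powers of $1/r$ \cite{SK}. We know of no other proof for the full range of weights.

In this paper we obtain scalar waves from the field by multiplication instead of integration, so that no auxiliary equation has to be solved. The Maxwell field already shows the whole mechanism. Let $u=t-r$, $v=t+r$, and let $X^{AA'}$ be the position vector. If $\varphi_{AB}$ has weight $\delta$, the Cartesian components of
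$$
\phi_{AB},\qquad X^{AA'}\phi_{AB},\qquad X^{AA'}X^{BB'}\phi_{AB}
$$
solve the wave equation, with data of weights $\delta$, $\delta+1$, $\delta+2$. Up to constant factors, $\phi_2$, $v\phi_1$ and $v^2\phi_0$ are null components of these three spinors. Now a scalar wave with data of weight $\gamma$ is $\mathcal O(\jb v^{-1}\jb u^{1+\gamma})$ if $\gamma<-1$, and $\mathcal O(\jb v^{\gamma})$ if $\gamma>-1$. For $\delta=-5/2$ this gives
$$
\phi_2=\mathcal O(\jb v^{-1}\jb u^{-3/2}),\qquad
\phi_1=\mathcal O(\jb v^{-2}\jb u^{-1/2}),\qquad
\phi_0=\mathcal O(\jb v^{-5/2}),
$$
which are the rates of \cite{CK}. For general spin, $\phi_\ii$ is obtained from $2s-\ii$ contractions, and it peels as soon as $\delta+2s-\ii<-1$.

The ingredients are classical. The contraction is an instance of Penrose's \emph{spin lowering} by solutions of the twistor equation \cite[Vol.~2, \S6.4]{PR}. For spin 1 it contains the fact, exploited by Bouwkamp and Casimir \cite{BC}, that $x\cdot E$ and $x\cdot B$ are scalar waves. The analogous reduction for the middle component $\phi_s$ is used in \cite{SK}. We estimate scalar waves by Kirchhoff's formula and an explicit spherical mean, as in \cite{Asakura} and \cite[Section 5]{ABJ}, and their derivatives by Klainerman's vector fields \cite{Klainerman}. Our contribution is the observation that spin lowering makes the whole theorem a consequence of the scalar estimate, with no loss of weight or regularity.

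The result is Theorem~\ref{thm:main}. It contains the main theorem of \cite{ABJ}, allows all real $\delta$, and bounds $n$ derivatives of the field by $n+2$ rather than $n+3$ derivatives of the datum. This gain comes from using a trace inequality in Kirchhoff's formula, and it answers a question raised in \cite[Section 5]{ABJ}. The existence of Hertz potentials in weighted spaces, a separate result of \cite{ABJ}, is neither used nor reproved.

\subsection*{Overview of this paper}
Section~\ref{sec:prelim} fixes the notation and lists the standard facts we use. Scalar waves are estimated in Section~\ref{sec:wave}, and their null and angular derivatives in Section~\ref{sec:der}. Section~\ref{sec:main} contains the spin lowering identity and the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We use the spinor conventions of \cite{PR} on Minkowski space, with Cartesian coordinates $X^a=(t,x)$. The indices $\mu,\nu$ run from 1 to 3 and are summed when repeated. We set
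$$
r=|x|,\qquad \omega=x/r,\qquad u=t-r,\qquad v=t+r,\qquad \jb y=(1+|y|^2)^{1/2}.
$$
\emph{Cartesian components} of a spinor are its components in a fixed constant dyad. Norms of spinors are computed from these components. With $\tau_{AA'}=\sqrt2\,\nabla_{AA'}t$, the spatial derivative $D_{AB}=D_{(AB)}$ is defined by
\begin{equation}\label{eq:split}
\tau_B{}^{A'}\nabla_{AA'}=D_{AB}+\tfrac1{\sqrt2}\epsilon_{AB}\partial_t.
\end{equation}
Constants $C$ never depend on the solution or on the point $(t,x)$.

\subsection{Analytic framework}
For $\gamma\in\R$, the space $H^j_\gamma$ consists of the functions on $\R^3$ for which
$$
\|f\|_{j,\gamma}^2=\sum_{|\alpha|\leq j}\big\|\jb r^{|\alpha|-\gamma-3/2}\partial_x^\alpha f\big\|_{L^2}^2
$$
is finite. It contains $C_0^\infty$ as a dense subspace, and the Sobolev inequality takes the form \cite[Theorem 1.2]{Bartnik}
\begin{equation}\label{eq:sobolev}
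|f(y)|\leq C\jb y^\gamma\|f\|_{2,\gamma}.
\end{equation}

The equation $\square\psi=0$ with Cauchy data $(f,g)\in H^j_{\rm loc}\times H^{j-1}_{\rm loc}$ has a unique distributional solution. It lies in $\bigcap_{q\leq j}C^q(\R,H^{j-q}_{\rm loc})$ and depends continuously on the data in this topology. In particular it is of class $C^{j-2}$ if $j\geq2$. For smooth data it is given by Kirchhoff's formula \cite[\S2.4]{Evans},
\begin{equation}\label{eq:kirchhoff}
\psi(t,x)=\frac1{4\pi}\int_{\Sph}\big(f+t\sigma^\mu\partial_\mu f+tg\big)(x+t\sigma)\,\ud\sigma.
\end{equation}

\begin{definition}
The space $\WW^j_\gamma$ of \emph{waves of weight $\gamma$} consists of those of the above solutions for which
$$
N_{j,\gamma}(\psi)=\sum_{|\alpha|\leq j}\big\|\jb r^{|\alpha|-\gamma-3/2}\,\partial_{t,x}^\alpha\psi|_{t=0}\big\|_{L^2}<\infty.
$$
\end{definition}

The definition and the Leibniz rule give
\begin{equation}\label{eq:rules}
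N_{j-1,\gamma-1}(\partial_a\psi)\leq N_{j,\gamma}(\psi),\qquad
N_{j,\gamma+1}(X^a\psi)\leq CN_{j,\gamma}(\psi),
\end{equation}
whether or not $\psi$ is a wave. Let $\ZZ$ be the set consisting of the identity and the vector fields
$$
S=t\partial_t+x^\mu\partial_\mu,\qquad L_\mu=t\partial_\mu+x^\mu\partial_t,\qquad \Omega_{\mu\nu}=x^\mu\partial_\nu-x^\nu\partial_\mu.
$$
These operators, like the translations, preserve the kernel of $\square$. By \eqref{eq:rules}, we therefore have bounded maps
\begin{equation}\label{eq:maps}
\partial_a:\WW^j_\gamma\to\WW^{j-1}_{\gamma-1},\qquad
Z:\WW^j_\gamma\to\WW^{j-1}_\gamma\quad(Z\in\ZZ).
\end{equation}

\section{Estimates for scalar waves of arbitrary weight}\label{sec:wave}

All decay rates will be expressed through the function
$$
w_\gamma(t,x)=\Big(\frac1{4\pi}\int_{\Sph}\jb{x+t\sigma}^{2\gamma}\,\ud\sigma\Big)^{1/2},\qquad t\geq0.
$$

\begin{proposition}\label{prop:wave}
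Let $\gamma\in\R$ and $\psi\in\WW^2_\gamma$. Then $|\psi|\leq Cw_\gamma N_{2,\gamma}(\psi)$ for $t\geq0$.
\end{proposition}

\begin{proof}
Let $(f,g)$ be the data of $\psi$, and put $M=\|f\|_{2,\gamma}+\|g\|_{1,\gamma-1}$. It suffices to prove $|\psi|\leq Cw_\gamma M$, and by density we may assume $f,g\in C_0^\infty$. Consider the vector valued function $h=\jb y^{-\gamma}(\partial f,g)$ on $\R^3$. By \eqref{eq:kirchhoff} and the Cauchy--Schwarz inequality,
$$
|\psi(t,x)|^2\leq Cw_\gamma^2\Big(\sup_y\,\jb y^{-2\gamma}|f(y)|^2+\int_{\Sph}t^2|h(x+t\sigma)|^2\,\ud\sigma\Big).
$$
The supremum is at most $CM^2$ by \eqref{eq:sobolev}. For the other term, integrate along the rays issuing from $x$:
\begin{align*}
\int_{\Sph}t^2|h(x+t\sigma)|^2\,\ud\sigma
&\leq2\int_{\Sph}\int_t^\infty\big(|h|\,|\partial h|\big)(x+\rho\sigma)\,\rho^2\,\ud\rho\,\ud\sigma\\
&\leq2\big\|\jb y^{-1/2}h\big\|_{L^2}\big\|\jb y^{1/2}\partial h\big\|_{L^2}\leq CM^2.\qedhere
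\end{align*}
\end{proof}

\begin{lemma}\label{lem:weight}
For $t\geq0$ we have $w_\gamma\leq\jb v\,w_{\gamma-1}$ and
\begin{equation}\label{eq:weight}
w_\gamma\leq C\begin{cases}
\jb v^{-1}\jb u^{1+\gamma}&\text{if }\gamma<-1,\\
\jb v^{\gamma}&\text{if }\gamma>-1,\\
\jb v^{-1}\big(1+\log\frac{\jb v}{\jb u}\big)^{1/2}&\text{if }\gamma=-1.
\end{cases}
\end{equation}
For $t\geq3r$ and any $\gamma$, we have $w_\gamma\leq C\jb t^\gamma$.
\end{lemma}

\begin{proof}
The first claim follows from $\jb u\leq\jb{x+t\sigma}\leq\jb v$. If $\jb v\leq2\jb u$, the same inequalities give $w_\gamma\leq C\jb v^\gamma$, and hence \eqref{eq:weight}. This case includes the region $t\geq3r$, where $\jb v$ is comparable to $\jb t$.

Suppose that $\jb v>2\jb u$. As $\sigma$ ranges over $\Sph$, the quantity $z=\jb{x+t\sigma}^2=1+r^2+t^2+2tr\,\omega\cdot\sigma$ is uniformly distributed on $[\jb u^2,\jb v^2]$. This interval has length at least $\frac34\jb v^2$, so
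$$
w_\gamma^2\leq\frac4{3\jb v^2}\int_{\jb u^2}^{\jb v^2}z^\gamma\,\ud z,
$$
and \eqref{eq:weight} follows.
\end{proof}

\section{Estimates for null and angular derivatives}\label{sec:der}

\subsection{Geometric background}
Let $(o^A,\iota^A)$ be a dyad with $o_A\iota^A=1$, aligned with the radial null directions:
$$
D=o^A\bar o^{A'}\nabla_{AA'}=\tfrac1{\sqrt2}(\partial_t+\partial_r),\qquad
D'=\iota^A\bar\iota^{A'}\nabla_{AA'}=\tfrac1{\sqrt2}(\partial_t-\partial_r).
$$
We take its Cartesian components to be smooth functions of $\omega$ alone, on an open set $U\subset\Sph$. The usual dyad of spherical coordinates is of this kind. Two such dyads differ by a phase depending on $\omega$.

Let $\snabla$ be the covariant derivative of the spheres of constant $t$ and $r$. Tensors on these spheres are expressed in the orthonormal frame given by the real and imaginary parts of $\sqrt2\,o^A\bar\iota^{A'}$. This frame is parallel along $D$ and $D'$, which therefore act componentwise. We fix a compact set $K\subset U$ and define the exterior region
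$$
\mathcal E=\{0\leq t\leq3r,\ r\geq1,\ \omega\in K\}.
$$

A \emph{coefficient of degree $d$} is a smooth function on $\{t\geq0,\ r>0,\ \omega\in U\}$ which is homogeneous of degree $d$ in $(t,x)$. Since $r\leq\jb v\leq5r$ on $\mathcal E$, it is bounded there by $C\jb v^d$. Its first derivatives are coefficients of degree $d-1$. The components of the dyad and of the frame have degree $0$, and the connection coefficients of $\snabla$ have degree $-1$.

\subsection{The decay estimate}

\begin{proposition}\label{prop:der}
Let $k,l,m\geq0$ be integers with sum $n$, let $a$ be a coefficient of degree $-p$, and let $\psi\in\WW^{n+2}_\gamma$. Then, on $\mathcal E$,
$$
|D^kD'^l\snabla^m(a\psi)|\leq C\jb v^{-p-k-m}\,w_{\gamma-l}\,N_{n+2,\gamma}(\psi).
$$
\end{proposition}

\begin{proof}
If $e=e^\nu\partial_\nu$ is one of the frame vectors tangent to the spheres, then
$$
D=\frac{S+\omega^\mu L_\mu}{\sqrt2\,v},\qquad
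e=\frac{\omega^\mu e^\nu\Omega_{\mu\nu}}{r},\qquad
D'=\frac{\partial_t-\omega^\mu\partial_\mu}{\sqrt2}.
$$
Consider a product $b\chi$ of a coefficient and a wave. Apply to it $D$, $e$ or $D'$, or multiply it by a connection coefficient. By these formulas and the Leibniz rule, the result is a sum of products of the same form, each of one of two kinds:
\begin{enumerate}
\item[(a)] the degree of the coefficient has dropped by one, and $\chi$ has been replaced by $Z\chi$ with $Z\in\ZZ$;
\item[(b)] the degree is unchanged, and $\chi$ has been replaced by a Cartesian derivative $\partial\chi$.
\end{enumerate}
Only $D'$ produces terms of kind (b).

Apply this $n$ times and use \eqref{eq:maps}. Each component of $D^kD'^l\snabla^m(a\psi)$ is then a finite sum of products $b\chi$ with the following property. If $q\leq l$ is the number of steps of kind (b), then $b$ has degree $-p-n+q$ and does not depend on $\psi$, while $\chi\in\WW^2_{\gamma-q}$ and $N_{2,\gamma-q}(\chi)\leq CN_{n+2,\gamma}(\psi)$. Proposition~\ref{prop:wave} gives
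$$
|b\chi|\leq C\jb v^{-p-n+q}\,w_{\gamma-q}\,N_{n+2,\gamma}(\psi)
$$
on $\mathcal E$. Finally, $w_{\gamma-q}\leq\jb v^{l-q}w_{\gamma-l}$ by Lemma~\ref{lem:weight}.
\end{proof}

\section{Asymptotic behavior of higher spin fields using spin lowering}\label{sec:main}

In this section $2s$ is a positive integer, $\delta\in\R$, $j\geq2$, and $\varphi_{A\dots F}\in H^j_\delta$ is a symmetric spinor field with $2s$ indices, satisfying \eqref{eq:constraint} if $s\geq1$.

\subsection{The Cauchy problem}

\begin{lemma}\label{lem:cauchy}
The problem \eqref{eq:cauchy} has a unique solution in $C^0(\R,L^2_{\rm loc})$. Its Cartesian components lie in $\WW^j_\delta$, with norm at most $C\|\varphi\|_{j,\delta}$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the field equation is equivalent to
\begin{equation}\label{eq:evolution}
\partial_t\phi_{AB\dots F}=\sqrt2\,D_A{}^G\phi_{GB\dots F}.
\end{equation}
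Since $\nabla_{GA'}\nabla^{AA'}=\frac12\epsilon_G{}^A\square$, it also implies $\square\phi_{A\dots F}=0$. A solution must therefore be the wave with data $(\varphi_{A\dots F},\sqrt2D_A{}^G\varphi_{GB\dots F})$, which proves uniqueness.

Conversely, the constraint says that the second of these data is symmetric, so this wave is symmetric. The field $\eta^{A'}{}_{B\dots F}=\nabla^{AA'}\phi_{AB\dots F}$ vanishes at $t=0$ and satisfies $\nabla_{GA'}\eta^{A'}{}_{B\dots F}=0$. It is zero by uniqueness for $s=1/2$, applied to its complex conjugate.

Finally, \eqref{eq:evolution} expresses every space-time derivative of $\phi$ as a constant linear combination of spatial derivatives of the same order. This gives the bound.
\end{proof}

\subsection{Representation by scalar waves}
For $\ii\in\{0,\dots,2s\}$ and $p=2s-\ii$, the null component $\phi_\ii$ is
$$
\phi_\ii=\phi_{A_1\dots A_{2s}}\,o^{A_1}\cdots o^{A_p}\,\iota^{A_{p+1}}\cdots\iota^{A_{2s}}.
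$$

\begin{lemma}[Spin lowering]\label{lem:lower}
The Cartesian components of
$$
\psi^{A'_1\dots A'_p}{}_{A_{p+1}\dots A_{2s}}=X^{A_1A'_1}\cdots X^{A_pA'_p}\,\phi_{A_1\dots A_{2s}}
$$
lie in $\WW^j_{\delta+p}$, with norm at most $C\|\varphi\|_{j,\delta}$. Moreover,
\begin{equation}\label{eq:rep}
\phi_\ii=\Big(-\frac{\sqrt2}{v}\Big)^{p}\,\bar\iota_{A'_1}\cdots\bar\iota_{A'_p}\,\iota^{A_{p+1}}\cdots\iota^{A_{2s}}\,\psi^{A'_1\dots A'_p}{}_{A_{p+1}\dots A_{2s}}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $\square\psi$ by the Leibniz rule. Since $\square X^a=0$ and $\square\phi=0$, only cross terms remain. Each of them contains one of the expressions
\begin{align*}
(\nabla^cX^{AA'})\,\nabla_c\phi_{\dots A\dots}&=\nabla^{AA'}\phi_{\dots A\dots},\\
(\nabla^cX^{AA'})(\nabla_cX^{BB'})\,\phi_{\dots A\dots B\dots}&=\epsilon^{A'B'}\epsilon^{AB}\phi_{\dots A\dots B\dots}.
\end{align*}
The first vanishes by the field equation, and the second by the symmetry of $\phi$. Thus $\square\psi=0$, and the bound follows from Lemma~\ref{lem:cauchy} and \eqref{eq:rules}.

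Since $\sqrt2\,X^a\nabla_a=vD+uD'$, we have $\sqrt2\,X^{AA'}=v\,o^A\bar o^{A'}+u\,\iota^A\bar\iota^{A'}$. Hence $\sqrt2\,X^{AA'}\bar\iota_{A'}=-v\,o^A$, which gives \eqref{eq:rep}.
\end{proof}

\subsection{Decay of higher spin fields}

\begin{theorem}\label{thm:main}
Let $2s\geq1$ and $j\geq2$ be integers, and let $\delta\in\R$. Let $\phi_{A\dots F}$ be the solution of \eqref{eq:cauchy} with a symmetric datum $\varphi_{A\dots F}\in H^j_\delta$, satisfying \eqref{eq:constraint} if $s\geq1$. Let $k,l,m\geq0$ be integers with sum $n\leq j-2$, let $\ii\in\{0,\dots,2s\}$, and put
$$
\kappa=1+2s+\delta-l-\ii.
$$
The following estimates hold, with $C$ depending only on $s$, $\delta$, $n$, the dyads and $K$.
\begin{enumerate}
\item In the interior region $t\geq3r$,
$$
|\nabla^n\phi_{A\dots F}|\leq C\jb t^{\delta-n}\|\varphi\|_{n+2,\delta}.
$$
\item If $\kappa<0$, then on $\mathcal E$,
$$
|D^kD'^l\snabla^m\phi_\ii|\leq\frac{C\jb u^{\kappa}}{\jb v^{1+2s-\ii+k+m}}\|\varphi\|_{n+2,\delta}.
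$$
\item If $\kappa>0$, then on $\mathcal E$,
$$
|D^kD'^l\snabla^m\phi_\ii|\leq C\jb v^{\delta-n}\|\varphi\|_{n+2,\delta}.
$$
\item If $\kappa=0$, the estimate in {\rm(3)} holds with an extra factor $\big(1+\log\frac{\jb v}{\jb u}\big)^{1/2}$.
\end{enumerate}
For $m=0$, the estimates {\rm(2)--(4)} hold on all of $\{0\leq t\leq3r,\ r>0\}$.
\end{theorem}

\begin{proof}
We may take $j=n+2$. By Lemma~\ref{lem:cauchy} and \eqref{eq:maps}, the Cartesian components of $\nabla^n\phi$ lie in $\WW^2_{\delta-n}$. Proposition~\ref{prop:wave} gives
\begin{equation}\label{eq:cartesian}
|\nabla^n\phi|\leq Cw_{\delta-n}\|\varphi\|_{n+2,\delta}\qquad\text{for }t\geq0,
\end{equation}
and (1) follows from Lemma~\ref{lem:weight}.

Let $p=2s-\ii$. By Lemma~\ref{lem:lower}, $\phi_\ii$ is a finite sum of products of a coefficient of degree $-p$ and a wave of weight $\delta+p$. Since $\delta+p-l=\kappa-1$, Proposition~\ref{prop:der} gives
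$$
|D^kD'^l\snabla^m\phi_\ii|\leq C\jb v^{-p-k-m}\,w_{\kappa-1}\,\|\varphi\|_{n+2,\delta}\qquad\text{on }\mathcal E.
$$
As $\kappa-1-p-k-m=\delta-n$, the three cases of \eqref{eq:weight} are (2), (3) and (4).

Finally, let $m=0$. The operators $D$ and $D'$ annihilate functions of $\omega$, so $D^kD'^l\phi_\ii$ is a null component of $\nabla^n\phi$. On the bounded set $\{0\leq t\leq3r,\ 0<r\leq1\}$ all weights are comparable to 1, and the estimates follow from \eqref{eq:cartesian}. Moreover, $|D^kD'^l\phi_\ii|$ does not depend on the phase of the dyad. Covering $\Sph$ by two closed hemispheres thus removes the restriction $\omega\in K$.
\end{proof}

\begin{remark}
The main theorem of \cite{ABJ} consists of (1)--(3) for $\delta\notin\mathbb Z$, with the larger norm $\|\varphi\|_{n+3,\delta}$, and with (2) and (3) stated for $r/3<t<3r$. The conditions that $r\geq1$ and that $\omega$ stay away from the singularities of the dyad are implicit in that statement, and are imposed in its proof \cite[Section 6.2]{ABJ}. They cannot be omitted when there are angular derivatives. Indeed, wherever a spin-$1/2$ field is constant and non-zero, the dyad of spherical coordinates gives
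$$
o^A\bar\iota^{A'}\nabla_{AA'}\phi_0=\frac{\cot\theta}{2\sqrt2\,r}\,\phi_0,
$$
which is unbounded near the origin and near the polar axis.
\end{remark}

\end{document}
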